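\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bal}{\mathscr B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{\textbf{A necessary and sufficient Chebyshev criterion\\ for Abelian integrals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The criterion of Grau, Ma\~nosas and Villadelprat deduces the Chebyshev property of $n$ Abelian integrals from that of their integrands, provided that these vanish on $y=0$ to an order that grows with $n$. For the Hamiltonians $A(x)+B(x)y^{2m}$ we give a criterion that contains theirs and has no restriction on this order. It is also necessary, on the whole period annulus, under a condition at the outer boundary that always holds for algebraic data. For general Hamiltonians with separated variables we show that their hypothesis on the factor depending on $y$ is the exact one. In particular the restriction on the order cannot just be deleted: without it the number of zeros is unbounded.
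\end{abstract}

\section{Introduction and statement of the results}\label{Sec1}

Let $H$ be a function on the plane with a continuous family of ovals $\gamma_h\subset\{H=h\}$. When the Hamiltonian system $dH=0$ is perturbed into $dH+\varepsilon\omega=0$, the birth of limit cycles from these ovals is governed, to first order, by the zeros of the \emph{Abelian integral} $I(h)=\int_{\gamma_h}\omega$. To count them is the \emph{infinitesimal Hilbert's 16th problem}. General upper bounds are known (see \cite{BNY}), but in a concrete family one wants the exact number. There $I$ ranges over the span of some integrals $I_0,\ldots,I_{n-1}$, and the best possible answer is that they form an extended complete Chebyshev system (ECT-system, see Definition~\ref{defT}).

Grau, Ma\~nosas and Villadelprat \cite{GMV} found a way to read this property from the integrands. Let $\Phi$ be analytic on an interval $(x_\ell,x_r)\ni0$, with $\Phi(0)=0$, $x\Phi'(x)>0$ for $x\neq0$, and $\Phi\to h_0\in(0,+\infty]$ at both endpoints. Let $\Psi$ have the same properties on $(y_\ell,y_r)$, with a zero of order $2m$ at the origin. Denote by $\sigma_1$ and $\sigma_2$ the decreasing involutions with $\Phi\circ\sigma_1=\Phi$ and $\Psi\circ\sigma_2=\Psi$, and by $\Bal_\sigma(\varphi)=\varphi-\varphi\circ\sigma$ the \emph{balance} of $\varphi$ with respect to $\sigma$. Given analytic functions $f_i$ and $g$, consider
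\begin{equation}\label{sep}
I_i(h)=\int_{\gamma_h}f_i(x)g(y)\,dx,\qquad \gamma_h=\{\Phi(x)+\Psi(y)=h\},\quad h\in(0,h_0),
\end{equation}
with the ovals oriented clockwise, and put $g_0=g$, $g_{j+1}=g_j'/\Psi'$. By \cite[Theorem~A]{GMV}, $(I_0,\ldots,I_{n-1})$ is an ECT-system on $(0,h_0)$ under the following two hypotheses:
\begin{enumerate}
\item[(H1)] $\bigl(\Bal_{\sigma_1}(f_0/\Phi'),\ldots,\Bal_{\sigma_1}(f_{n-1}/\Phi')\bigr)$ is a CT-system on $(0,x_r)$;
\item[(H2)] $\bigl(\Bal_{\sigma_2}(g_0),\ldots,\Bal_{\sigma_2}(g_{n-1})\bigr)$ is a CT-system on $(0,y_r)$, and $\Bal_{\sigma_2}(g)(y)=o(y^{2m(n-2)})$.
\end{enumerate}
The form of the criterion that is used in the applications concerns
\begin{equation}\label{quad}
I_i(h)=\int_{\gamma_h}f_i(x)y^{2s-1}dx,\qquad \gamma_h=\{A(x)+B(x)y^{2m}=h\},\quad h\in(0,h_0),
\end{equation}
where $A$ is like $\Phi$, with involution $\sigma$, and $B$ is analytic and positive on $(x_\ell,x_r)$. We allow any integer $s\geqslant0$, and we set
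\[
\alpha=\frac{2s-1}{2m},\qquad \alpha+1=q+\delta\ \text{ with $q\in\Z$ and $0<\delta<1$},\qquad
\ell_i=\Bal_\sigma\Bigl(\frac{f_i}{A'B^\alpha}\Bigr).
\]
By \cite[Theorem~B]{GMV}, the integrals \eqref{quad} form an ECT-system if $(\ell_0,\ldots,\ell_{n-1})$ is a CT-system on $(0,x_r)$ and $s>m(n-2)$, that is, $q\geqslant n-1$.

This result has two limitations. The inequality on $s$ already fails for three integrals $\int f_i(x)y\,dx$. The usual remedy is to multiply by a power of $h$ and integrate by parts, but this may destroy the Chebyshev property of the integrands. Moreover the criterion is only sufficient, so nothing is learnt when it fails. Our main result removes both limitations.

Fix $\kappa\in[0,1/h_0]$, where $1/\infty=0$, and put $w=A/(1-\kappa A)$. For a function $\varphi$ on $(0,x_r)$ let
\[
(J\varphi)(x)=\int_0^x\varphi(\xi)w'(\xi)\,d\xi\qquad\text{and}\qquad \cD\varphi=\frac{(w\varphi)'}{w'}.
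\]
We define recursively
\begin{equation}\label{rec}
p_{i,0}=J^q\bigl((1-\kappa A)^{\alpha+2}\ell_i\bigr),\qquad p_{i,N+1}=w\,p_{i,N}+\delta\,Jp_{i,N},
\end{equation}
and for each $N\geqslant0$ we consider the condition
\begin{enumerate}
\item[$(C_N)$] $\bigl(\cD^jp_{0,N},\,\cD^jp_{1,N},\ldots,\cD^jp_{n-1-j,N}\bigr)$ is an ECT-system for each $j=0,1,\ldots,n-1$.
\end{enumerate}
It amounts to the nonvanishing of $n(n+1)/2$ Wronskians.

We say that the integrals are \emph{regular at $h_0$} if each linear combination $I\not\equiv0$ of them has a principal term as $t=1/h-1/h_0\to0^+$. By this we mean that $I=t^a\bigl(P(\log t)+R(t)\bigr)$, where $a\in\R$, $P\neq0$ is a polynomial and, for some $\varepsilon>0$, $(t\partial_t)^lR=O(t^\varepsilon)$ for all $l\geqslant0$. This is automatic if $A$, $B$ and the $f_i$ are algebraic functions, or if $x_\ell$ and $x_r$ are finite and these functions are meromorphic there (Lemma~\ref{regular}).

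\begin{bigtheo}\label{A}
The following holds for the Abelian integrals \eqref{quad}, whatever $n$, $m$ and $s$ are.
\begin{enumerate}[$(a)$]
\item If $(C_N)$ holds on $(0,x_r)$, then so does $(C_{N+1})$, and $(I_0,\ldots,I_{n-1})$ is an ECT-system on $(0,h_0)$.
\item Let $\kappa=1/h_0$ and suppose that the integrals are regular at $h_0$. Then $(I_0,\ldots,I_{n-1})$ is an ECT-system on $(0,h_0)$ if, and only if, $(C_N)$ holds on $(0,x_r)$ for some $N$.
\item For any $\kappa$ and any $x_1\in(0,x_r)$, $(I_0,\ldots,I_{n-1})$ is an ECT-system on $(0,A(x_1)]$ if, and only if, $(C_N)$ holds on $(0,x_1]$ for some $N$.
\end{enumerate}
\end{bigtheo}

Condition $(C_N)$ involves only primitives of functions of $x$, and no integral depending on $h$. If $A$ and the $f_i$ are polynomials, $B$ is constant and $\kappa=0$, then all the functions in it are balances of rational functions. In that case we obtain a purely algebraic characterization of the ECT property, valid on the whole period annulus if $h_0=\infty$ and up to any given oval otherwise. This is the most that can be expected: when $h_0<\infty$, no sequence of algebraic tests characterizes the property on the whole annulus (Proposition~\ref{noalg}).

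The first level $N=0$ already gives an extension of \cite[Theorem~B]{GMV} that is stated directly in terms of the $\ell_i$. Here $\kappa=0$, so that $\cD\varphi=(A\varphi)'/A'$.

\begin{bigtheo}\label{B}
Suppose that, on $(0,x_r)$,
\begin{enumerate}[$(a)$]
\item $(\ell_0,\ldots,\ell_{n-1})$ is an ECT-system, and
\item $\bigl(\cD^j(A^q\ell_0),\ldots,\cD^j(A^q\ell_{n-q-1-j})\bigr)$ is an ECT-system for $1\leqslant j\leqslant n-q-1$.
\end{enumerate}
Then $(C_0)$ holds, and hence the integrals \eqref{quad} form an ECT-system on $(0,h_0)$. If $s>m(n-2)$, then $(b)$ is empty and a CT-system suffices in $(a)$.
\end{bigtheo}

Note that $(b)$ does not involve the last $q+1$ functions. For $n=3$ and $s=1$ it only asks that $(A^2\ell_0)'$ does not vanish. Our last result shows that some additional hypothesis of this kind is unavoidable. It deals with arbitrary $\Psi$ and $g$, and turns \cite[Theorem~A]{GMV} into an equivalence.

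\begin{bigtheo}\label{C}
Fix $\Phi$, $\Psi$, $g$ and $n\geqslant2$. The following statements are equivalent:
\begin{enumerate}[$(a)$]
\item Hypothesis {\rm(H2)} holds.
\item If $f$ is analytic and $\Bal_{\sigma_1}(f/\Phi')\not\equiv0$ changes sign $k\leqslant n-1$ times on $(0,x_r)$, then $\int_{\gamma_h}f(x)g(y)dx$ has at most $k$ zeros on $(0,h_0)$ counted with multiplicities.
\item The integrals \eqref{sep} form a CT-system on $(0,h_0)$ whenever {\rm(H1)} holds.
\end{enumerate}
Moreover, if $\Bal_{\sigma_2}(g)(y)$ is not $o(y^{2m(n-2)})$, then for every $M$ there is a positive polynomial $\rho$ such that the functions $f_i=\Phi^i\rho(\Phi)$, which satisfy {\rm(H1)}, give a linear combination of $I_0,\ldots,I_{n-1}$ with at least $M$ changes of sign.
\end{bigtheo}

Let us place these results among the earlier ones. The case $n=2$ of the criterion in \cite{GMV} is due to Li and Zhang \cite{LZ}. Ma\~nosas and Villadelprat \cite{MV} adapted the criterion to obtain the bound $n+k-1$ for families that need not be Chebyshev, again for $s$ large enough. The implication $(a)\Rightarrow(b)$ in Theorem~\ref{C} is in the same spirit, and follows from the classical variation diminishing argument \cite{KS}. Liu and Xiao gave further criteria for two integrals \cite{LX1} and for three \cite{LX2}. These are the closest precedents of Theorem~\ref{B}, whose point is that $n$ is arbitrary. For criteria that apply to other families of integrals see \cite{GGM,HLZ}. We know of no earlier converse like the one in Theorem~\ref{A}. The threshold $\alpha=n-2$ is the critical exponent for total positivity of order $n$ found by Karlin, see \cite{Khare}; Theorem~\ref{C} shows that below it no bound at all survives. Two other known ideas enter the proofs. The Wronskians in $(C_N)$ express that a certain flag is totally positive (see \cite{Karp} for the relation between such flags and Chebyshev systems), and the limit $N\to\infty$ is an analogue of the Post--Widder inversion formula.

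Section~\ref{Sec2} contains what we need about Chebyshev systems. Its main point is Proposition~\ref{conv}, which exhibits a class of ECT-systems that is preserved by fractional integration. The three theorems are proved in Section~\ref{Sec3}, where we also obtain the exact number of zeros of a single integral (Proposition~\ref{count}). Section~\ref{Sec4} gives an example and discusses the algebraic case. Two lemmas on asymptotic expansions are left to the Appendix.

\section{Chebyshev systems}\label{Sec2}

\begin{defi}\label{defT}
An ordered set $(F_0,\ldots,F_{n-1})$ of analytic functions on an interval $L$ is a \emph{T-system} if every nontrivial linear combination has at most $n-1$ zeros on $L$. It is a \emph{CT-system} if $(F_0,\ldots,F_{k-1})$ is a T-system for $k=1,\ldots,n$, and an \emph{ECT-system} if this remains true when zeros are counted with multiplicities.
\end{defi}

We write $W[F_0,\ldots,F_{k-1}]=\det\bigl(F_i^{(j)}\bigr)$ for the Wronskian. The next facts are classical, see \cite{KS}.

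\begin{lem}\label{classic}
\begin{enumerate}[$(a)$]
\item $(F_0,\ldots,F_{n-1})$ is an ECT-system if, and only if, $W[F_0,\ldots,F_{k-1}]$ has no zeros for $k=1,\ldots,n$.
\item It is a T-system if, and only if, $\det\bigl(F_i(t_j)\bigr)\neq0$ for all $t_0<\cdots<t_{n-1}$. In this case $W[F_0,\ldots,F_{n-1}]$ does not change sign.
\item A continuous function $\varphi\not\equiv0$ that is orthogonal on $L$ to a CT-system of $n$ functions changes sign at least $n$ times.
\end{enumerate}
\end{lem}

A \emph{flag minor} of a matrix is a minor formed with the first $k$ columns, for some $k$, and any $k$ rows. We shall use Fekete's lemma in the following form, see \cite[Chapter~2]{Pinkus}.

\begin{lem}\label{fekete}
If the flag minors with consecutive rows of a real matrix are positive, then all its flag minors are positive.
\end{lem}

\begin{defi}
Let $L=(-\infty,T)$ with $T\leqslant+\infty$. We denote by $\cE$ the space of analytic functions on $L$ that are given near $-\infty$ by a convergent series $\sum_{l\geqslant1}b_le^{l\tau/d}$ for some positive integer $d$. The numbers $l/d$ with $b_l\neq0$ are the \emph{exponents} of the function. We call $(F_0,\ldots,F_{n-1})$ a \emph{positive system} if
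\[
W\bigl[F_0^{(j)},\ldots,F_{k-1}^{(j)}\bigr]>0\ \text{ on $L$ for all $j\geqslant0$ and $k\geqslant1$ with $j+k\leqslant n$.}
\]
\end{defi}

From now on $\partial=d/d\tau$.

\begin{lem}\label{nodes}
Let $F_0,\ldots,F_{n-1}\in\cE$.
\begin{enumerate}[$(a)$]
\item Let $c_1,\ldots,c_{n-1}\leqslant0$ satisfy $a+c_l>0$ for all $l$ and all exponents $a$ of the $F_i$. Put $\Pi_0=1$ and $\Pi_j=(\partial+c_1)\cdots(\partial+c_j)$. If $(\Pi_jF_0,\ldots,\Pi_jF_{n-1-j})$ is an ECT-system for $j=0,\ldots,n-1$, then $(\pm F_0,\ldots,\pm F_{n-1})$ is a positive system for some choice of the signs.
\item If $(F_0,\ldots,F_{n-1})$ is a positive system, then so is $(e^\tau F_0,\ldots,e^\tau F_{n-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
We first claim that if
\begin{equation}\label{pos}
W[\Pi_jF_0,\ldots,\Pi_jF_{k-1}]>0\quad\text{for }j+k\leqslant n,
\end{equation}
and $c\geqslant c_l$ for all $l$, then \eqref{pos} also holds with $(\partial+c)^j$ in place of $\Pi_j$. Let $X_j$ be the matrix with entries $(\partial+c)^j\Pi_lF_i$, with rows $l=0,\ldots,n-1-j$ and columns $i=0,\ldots,n-1$. The Wronskians \eqref{pos} are the flag minors of $X_0$ with consecutive rows, so all the flag minors of $X_0$ are positive. Row $l$ of $X_{j+1}$ is row $l+1$ of $X_j$ plus $c-c_{l+1}\geqslant0$ times row $l$ of $X_j$. By multilinearity, each flag minor of $X_{j+1}$ is a flag minor of $X_j$ plus a nonnegative combination of other ones. Thus the flag minors of every $X_j$ are positive, and those on the first rows give the claim.

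Taking $c_l=0$ and $c=1$ we get $(b)$. To prove $(a)$, choose the signs so that \eqref{pos} holds for $j=0$. The span of $F_0,\ldots,F_{k-1}$ has a basis with distinct leading exponents $a_0,\ldots,a_{k-1}$. Computing in this basis,
\[
\lim_{\tau\to-\infty}\frac{W[\Pi_jF_0,\ldots,\Pi_jF_{k-1}]}{W[F_0,\ldots,F_{k-1}]}=\prod_{i=0}^{k-1}\prod_{l=1}^j(a_i+c_l)>0.
\]
The numerator has no zeros when $j+k\leqslant n$, so \eqref{pos} holds. It remains to apply the claim with $c=0$.
\end{proof}

\begin{prop}\label{conv}
Let $K(\xi)=(1-e^{-\xi})^{\beta-1}$ with $0<\beta\leqslant1$, let $c\geqslant0$, and set
\[
\widehat F(\tau)=cF(\tau)+\int_0^\infty K(\xi)F(\tau-\xi)\,d\xi .
\]
If $(F_0,\ldots,F_{n-1})$ is a positive system in $\cE$, then $(\widehat F_0,\ldots,\widehat F_{n-1})$ is a positive system.
\end{prop}

\begin{proof}
The function $K$ is a power series in $e^{-\xi}$ with nonnegative coefficients. Hence $K>0$ and $(-1)^jK^{(j)}\geqslant0$ for all $j$. Note also that $F\mapsto\widehat F$ commutes with $\partial$.

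We use induction on $n$, the case $n=1$ being clear. Both $(F_0,\ldots,F_{n-2})$ and $(F_0',\ldots,F_{n-2}')$ are positive systems. The induction hypothesis applied to them gives all the required inequalities except $W[\widehat F_0,\ldots,\widehat F_{n-1}]>0$. Fix $\tau\in L$ and consider the $n\times(n-1)$ matrix $\bigl(\widehat F_i^{(j)}(\tau)\bigr)$, with $0\leqslant j\leqslant n-1$ and $0\leqslant i\leqslant n-2$. By Lemma~\ref{fekete}, the minor $M_j$ obtained by deleting row $j$ is positive for every $j$.

Subtract from $F_{n-1}$ a linear combination of $F_0,\ldots,F_{n-2}$ so that the resulting function $R$ satisfies $R(\tau)=\cdots=R^{(n-2)}(\tau)=0$. Then
\[
R^{(n-1)}(\tau)=\frac{W[F_0,\ldots,F_{n-1}](\tau)}{W[F_0,\ldots,F_{n-2}](\tau)}>0.
\]
Since the $F_i$ form an ECT-system, $R$ has no other zeros. Therefore $(-1)^{n-1}R>0$ on $(-\infty,\tau)$. For $j\leqslant n-1$, integration by parts gives
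\[
\int_0^\infty K(\xi)R^{(j)}(\tau-\xi)\,d\xi=\int_0^\infty K^{(j)}(\xi)R(\tau-\xi)\,d\xi .
\]
Indeed, the boundary terms $K^{(l)}(\xi)R^{(j-1-l)}(\tau-\xi)$ are $O(\xi^{\beta+n-1-j})$ as $\xi\to0$ and decay exponentially as $\xi\to\infty$. Replacing $\widehat F_{n-1}$ by $\widehat R$ in the Wronskian and expanding along the last column, we obtain
\begin{align*}
W[\widehat F_0,\ldots,\widehat F_{n-1}](\tau)&=\sum_{j=0}^{n-1}(-1)^{n-1-j}M_j\widehat R^{(j)}(\tau)\\
&=cM_{n-1}R^{(n-1)}(\tau)+\sum_{j=0}^{n-1}M_j\int_0^\infty(-1)^jK^{(j)}(\xi)\,(-1)^{n-1}R(\tau-\xi)\,d\xi .
\end{align*}
All the terms are nonnegative and the integral with $j=0$ is positive.
\end{proof}

In the last lemma of this section we write $(\ell*G)(h)=\int_0^h\ell(u)G(h-u)\,du$.

\begin{lem}\label{vd}
Let $(G,G',\ldots,G^{(k)})$ be a CT-system on $(0,b)$, and assume that, for some $\beta>k-1$, $G^{(j)}(t)=O(t^{\beta-j})$ as $t\to0$ for $j\leqslant k$. Let $\ell\not\equiv0$ be analytic on $(0,b)$ and integrable at $0$, with at most $k$ changes of sign. Then $\ell*G$ has at most $k$ zeros on $(0,b)$ counted with multiplicities.
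\end{lem}

\begin{proof}
Write $\ell=\rho\,Q$, with $\rho\geqslant0$ and $Q$ a polynomial of degree at most $k$. It suffices to show that the functions $(u^i\rho)*G$, $i=0,\ldots,k$, form an ECT-system. By the assumption on the order of $G$, their $j$-th derivatives are $(u^i\rho)*G^{(j)}$ for $j\leqslant k$. Suppose that the Wronskian of the first $l+1$ of them vanishes at $h$. Then, for some polynomial $Q_1\ne0$ of degree at most $l$, the function $\rho\,Q_1$ is orthogonal on $(0,h)$ to $G^{(j)}(h-u)$ for $j=0,\ldots,l$. This contradicts $(c)$ in Lemma~\ref{classic}.
\end{proof}

\section{Proof of the main results}\label{Sec3}

Until the proof of Theorem~\ref{C} we deal with the integrals \eqref{quad}. The function $w$ maps $(0,x_r)$ diffeomorphically onto $(0,u_0)$, where $1/u_0=1/h_0-\kappa$, and we regard functions on $(0,x_r)$ as functions of $u=w(x)$. Then $\cD\varphi=\frac{d}{du}(u\varphi)$, and $J$ is the case $\nu=1$ of the Riemann--Liouville integral
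\[
(J^\nu\varphi)(u)=\frac1{\Gamma(\nu)}\int_0^u(u-v)^{\nu-1}\varphi(v)\,dv,
\]
which satisfies $J^\nu J^{\nu'}=J^{\nu+\nu'}$. On $L=(-\infty,\log u_0)$ we define
\[
F_{i,N}(\tau)=e^\tau p_{i,N}(e^\tau)\qquad\text{and}\qquad Y_i(\tau)=(J^\delta p_{i,0})(e^\tau).
\]

\begin{lem}\label{red}
The functions $F_{i,N}$ and $e^\tau Y_i$ belong to $\cE$, and the exponents of $F_{i,N}$ are greater than $q+N$. Moreover, for $u=e^\tau=h/(1-\kappa h)$,
\begin{equation}\label{IY}
I_i(h)=2\,\Gamma(\alpha+1)(1-\kappa h)^\alpha\,Y_i(\tau)\qquad\text{and}\qquad (J^\delta p_{i,N})(u)=u^NY_i(\tau).
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda_i=(1-\kappa A)^{\alpha+2}\ell_i$. The function $w\lambda_i$ is analytic at $x=0$ and vanishes there, because so does $A/A'$. Since $x$ is a convergent power series in a root of $u$, the same is true of $u\lambda_i(u)$, and there is no constant term. The first assertion follows by termwise integration.

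On $\gamma_h$ we have $y^{2s-1}=\pm B^{-\alpha}(h-A)^\alpha$. Carrying the part $x<0$ to $x>0$ by means of $\sigma$, we get
\[
I_i(h)=2\int_0^{x_h}\ell_i\,(h-A)^\alpha A'\,dx,\qquad\text{where $x_h>0$ and $A(x_h)=h$.}
\]
Now $h-A=(1-\kappa h)(1-\kappa A)(u-w)$ and $A'=(1-\kappa A)^2w'$. Hence $I_i(h)=2\Gamma(\alpha+1)(1-\kappa h)^\alpha(J^{\alpha+1}\lambda_i)(u)$, which is the first identity in \eqref{IY}. Writing $u=v+(u-v)$ under the integral sign gives $uJ^\delta\varphi=J^\delta(u\varphi+\delta J\varphi)$, and the second identity follows from \eqref{rec}.
\end{proof}

We now invert the second identity. Let $\mu_N$ be the probability measure on $(0,1)$ proportional to $t^N(1-t)^{-\delta}dt$, and put
\[
(S_NY)(\tau)=\int_0^1Y(\tau+\log t)\,d\mu_N(t).
\]
Applying $J^{1-\delta}$ to \eqref{IY} we obtain, for some constant $b_N>0$,
\begin{equation}\label{inv}
(Jp_{i,N})(e^\tau)=b_N\,e^{(N+1-\delta)\tau}(S_NY_i)(\tau).
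\end{equation}

\begin{prop}\label{approx}
Let $T_N=\Lambda_N(\partial)S_N$, where the $\Lambda_N$ are real polynomials of bounded degree that converge to the constant $1$. Assume that $Y_0,\ldots,Y_{k-1}$ are linearly independent, and put $W_N=W[T_NY_0,\ldots,T_NY_{k-1}]$ and $W_\infty=W[Y_0,\ldots,Y_{k-1}]$.
\begin{enumerate}[$(a)$]
\item Given $\tau_1\in L$, for all large $N$ the function $W_N$ has no more zeros than $W_\infty$ on $(-\infty,\tau_1]$, counted with multiplicities.
\item If $\kappa=1/h_0$ and the integrals are regular at $h_0$, then the same is true on $L=\R$.
\end{enumerate}
\end{prop}

\begin{proof}
The measures $\mu_N$ concentrate at $t=1$, and $\int_0^{1-\eta}t^{-b}d\mu_N\to0$ for all $b\in\R$ and $\eta\in(0,1)$. This has three consequences.
\begin{enumerate}[(i)]
\item $T_NY_i\to Y_i$, with all derivatives, uniformly on compact subsets of $L$.
\item If $P$ is a polynomial and $a\in\R$, then $T_N(Pe^{a\tau})=P_Ne^{a\tau}$ for large $N$, where $P_N$ is a polynomial, $\deg P_N\leqslant\deg P$ and $P_N\to P$.
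\item Suppose that $R$ and each of its derivatives are bounded by a multiple of $e^{a\tau}+e^{a'\tau}$, either on a half-line $(-\infty,\tau_*]$ or on $\R$. Then the same holds for $T_NR$, with constants independent of $N$ for $N$ large.
\end{enumerate}
A change of basis in the span of $Y_0,\ldots,Y_{k-1}$ multiplies $W_N$ and $W_\infty$ by a nonzero constant. So we may use a different basis at each end of $L$.

At $-\infty$ we take a basis $Y_i=e^{a_i\tau}+R_i$ with distinct $a_i$ and $R_i^{(l)}=O(e^{(a_i+\varepsilon)\tau})$ for all $l$. By (ii) and (iii),
\[
W_N=e^{(a_0+\cdots+a_{k-1})\tau}\bigl(v_N+O(e^{\varepsilon\tau})\bigr)\quad\text{as }\tau\to-\infty,
\]
uniformly for large $N$, where $v_N\to\prod_{i<j}(a_j-a_i)\neq0$. Hence there is $\tau_-$ such that $W_N$ has no zeros on $(-\infty,\tau_-]$ for large $N$. On $[\tau_-,\tau_1]$ we use (i). For large $N$ the zeros of $W_N$ lie near those of $W_\infty$, and by Rolle's theorem there are at most $r$ of them near a zero of multiplicity $r$. This proves $(a)$.

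To prove $(b)$ it suffices to find $\tau_+$ such that $W_N$ has no zeros on $[\tau_+,\infty)$ for large $N$. Now $1/h-1/h_0=e^{-\tau}$ and $(1-\kappa h)^{-1}=1+\kappa e^\tau$. By \eqref{IY} and regularity, every nonzero element of the span has the form $P(\tau)e^{a\tau}+R$, with $P\neq0$ and $R^{(l)}=O(e^{(a-\varepsilon)\tau})$ as $\tau\to+\infty$. Elements with distinct pairs $(a,\deg P)$ are linearly independent, so only finitely many pairs occur. Two independent elements with the same pair have a linear combination with a lexicographically smaller one. Hence there is a basis $Y_i=P_ie^{a_i\tau}+R_i$ whose pairs $(a_i,\deg P_i)$ are distinct.

All the derivatives of $Y_i$ are $O(e^{-\tau})$ at $-\infty$. Thus each derivative of $R_i$ is bounded on the whole of $\R$ by a multiple of $e^{(a_i-\varepsilon)\tau}+e^{a_i'\tau}$, where $a_i'=\min(-1,a_i-\varepsilon)$. By (ii) and (iii),
\[
W_N=W\bigl[P_{0,N}e^{a_0\tau},\ldots,P_{k-1,N}e^{a_{k-1}\tau}\bigr]+O\bigl(e^{(\sum a_i-\varepsilon/2)\tau}\bigr)
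=e^{\tau\sum a_i}\bigl(Q_N(\tau)+O(e^{-\varepsilon\tau/2})\bigr)
\]
for $\tau\geqslant0$, uniformly for large $N$. Here the polynomials $Q_N$ converge to the polynomial $Q$ that corresponds to $P_0,\ldots,P_{k-1}$. By Lemma~\ref{degree}, $Q\neq0$ and $\deg Q_N\leqslant\deg Q$. Therefore $|Q_N|$ has a positive lower bound on a half-line $[\tau_+,\infty)$, both independent of $N$ for $N$ large. Increasing $\tau_+$ if necessary, the result follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{A}]
We have $\partial^jF_{i,N}=u\,\cD^jp_{i,N}$. So, by $(a)$ in Lemma~\ref{nodes} with $c_l=0$, condition $(C_N)$ holds on $(0,x_r)$ if, and only if, $(F_{0,N},\ldots,F_{n-1,N})$ is a positive system after changing the sign of some $f_i$. From \eqref{rec} and \eqref{IY},
\begin{align*}
F_{i,N+1}(\tau)&=e^\tau\Bigl(F_{i,N}(\tau)+\delta\int_0^\infty F_{i,N}(\tau-\xi)\,d\xi\Bigr),\\
\Gamma(\delta)\,e^{(N+1-\delta)\tau}\,Y_i(\tau)&=\int_0^\infty(1-e^{-\xi})^{\delta-1}F_{i,N}(\tau-\xi)\,d\xi .
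\end{align*}
Assume $(C_N)$. The first formula, Proposition~\ref{conv} with $\beta=1$ and $c=1/\delta$, and $(b)$ in Lemma~\ref{nodes} give $(C_{N+1})$. The second formula and Proposition~\ref{conv} with $\beta=\delta$ and $c=0$ show that $(Y_0,\ldots,Y_{n-1})$ is an ECT-system on $L$. By \eqref{IY}, $(I_0,\ldots,I_{n-1})$ is then an ECT-system on $(0,h_0)$. This proves $(a)$, and the sufficiency in $(b)$. It also proves the sufficiency in $(c)$, because if $(C_N)$ holds on $(0,x_1]$ then it holds on a larger open interval, and we can apply $(a)$ to the corresponding smaller annulus.

For the necessity, note that $F_{i,N}=\partial\bigl((Jp_{i,N})(e^\tau)\bigr)$. Setting $M=N+1-\delta$, formula \eqref{inv} yields
\[
\partial^jF_{i,N}=b_NM^{j+1}e^{M\tau}\,T_NY_i,\qquad\text{where }T_N=(1+\partial/M)^{j+1}S_N.
\]
If the $I_i$ form an ECT-system, then the Wronskians $W[Y_0,\ldots,Y_{k-1}]$ have no zeros on the interval under consideration. We apply Proposition~\ref{approx} to each of the finitely many pairs $(j,k)$ with $j+k\leqslant n$, and conclude that $(C_N)$ holds for all large $N$.
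\end{proof}

\begin{obs}
For $m=1$ the integrands need not share the same power of $y$. Suppose that $I_i=\sum_{s=0}^S\int_{\gamma_h}f_{i,s}(x)y^{2s-1}dx$. By \eqref{IY}, $(1-\kappa h)^{1/2-S}I_i$ is a sum of terms $(1+\kappa u)^{S-s}J^{1/2}\varphi_{i,s}$. The identity $uJ^{1/2}\varphi=J^{1/2}(u\varphi+\frac12J\varphi)$ turns this sum into $J^{1/2}p_{i,0}$ for an explicit $p_{i,0}$. With this initial term in \eqref{rec}, Theorem~\ref{A} holds with the same proof. Thus it covers every polynomial $1$-form.
\end{obs}

The same functions determine the number of zeros of a single integral, with no Chebyshev assumption.

\begin{prop}\label{count}
Let $\kappa=1/h_0$ and let $I_0\not\equiv0$ be regular at $h_0$. Then $I_0$ has at most $r$ zeros on $(0,h_0)$, counted with multiplicities, if and only if $d^rp_{0,N}/du^r$ changes sign at most $r$ times for some $N\geqslant r$.
\end{prop}

\begin{proof}
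Put $\varphi_N=d^rp_{0,N}/du^r$. For $N\geqslant r$, Lemma~\ref{red} gives $p_{0,N}=J^r\varphi_N$, and so $u^NY_0=J^{r+\delta}\varphi_N$. The sufficiency follows from Lemma~\ref{vd} with $G(t)=t^{r+\delta-1}$. On the other hand, by \eqref{inv}, $\varphi_N$ is a positive function times $\prod_{l=0}^r\bigl(1+\partial/(N+1-\delta-l)\bigr)S_NY_0$. The necessity follows from Proposition~\ref{approx} with $k=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{B}]
Now $u=A$ and $F_{i,0}=uJ^q\ell_i$, whose exponents are greater than $q$. We use $(a)$ in Lemma~\ref{nodes}, with $c_l=-l$ for $l\leqslant q$ and $c_l=0$ for $l>q$. Since $(\partial-1)\cdots(\partial-j)(u\varphi)=u^{j+1}d^j\varphi/du^j$, we have
\[
\Pi_jF_{i,0}=u^{j+1}J^{q-j}\ell_i\ \text{ for $j\leqslant q$},\qquad \Pi_{q+j}F_{i,0}=u\,\cD^j(u^q\ell_i)\ \text{ for $j\geqslant1$}.
\]
Hypothesis $(b)$ takes care of the second family. As for the first one, $J\varphi$ tends to $0$ as $u\to0$, so by Rolle's theorem it has no more zeros than $\varphi$, counted with multiplicities. Hence $(a)$ implies that $(J^r\ell_0,\ldots,J^r\ell_{n-1})$ is an ECT-system for all $r\geqslant0$. This proves $(C_0)$.

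Finally, suppose that $q\geqslant n-1$ and that the $\ell_i$ form only a CT-system. It suffices to show that $(J^r\ell_0,\ldots,J^r\ell_{k-1})$ is an ECT-system whenever $k\leqslant r+1$. Otherwise, for some such $k$, there is a nontrivial combination $\ell$ of $\ell_0,\ldots,\ell_{k-1}$ such that $J^r\ell$ has a zero of multiplicity at least $k$ at some point $h$. If $k\leqslant r$, then $(h-u)^{r-k}\ell(u)$ is orthogonal on $(0,h)$ to the polynomials of degree less than $k$. If $k=r+1$, then $\ell$ is orthogonal to those of degree less than $k-1$, and $\ell(h)=0$. In both cases $\ell$ has $k$ distinct zeros, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{C}]
Define $\ell$ and $G$ on $(0,h_0)$ by $\ell(\Phi(x))=\Bal_{\sigma_1}(f/\Phi')(x)$ for $x>0$ and $G(\Psi(y))=\Bal_{\sigma_2}(g)(y)$ for $y>0$. Folding the oval with the two involutions gives
\[
\int_{\gamma_h}f(x)g(y)\,dx=(\ell*G)(h),
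\]
and the chain rule gives $G^{(j)}(\Psi(y))=\Bal_{\sigma_2}(g_j)(y)$. We denote by $\ell_*$ the function $\ell$ that corresponds to $f=1$. It is positive, and asymptotic at $0$ to a multiple of $u^{a-1}$ with $0<a\leqslant1/2$. The function $f_i=\Phi^i\rho(\Phi)$ corresponds to $u^i\rho\,\ell_*$, so these $f_i$ satisfy (H1) if $\rho>0$.

If $G\equiv0$ then $(a)$, $(b)$ and $(c)$ are all false. Otherwise we take an analytic coordinate in which $\Psi$ is the $2m$-th power. In it the balance of $g$ is odd, and so $G(t)=t^\alpha\chi(t^{1/m})$ near $0$, with $\chi$ analytic, $\chi(0)\neq0$ and $\alpha=(2s-1)/(2m)$ for some $s\geqslant1$. We may assume that $\chi(0)>0$. Hypothesis (H2) says that $(G,\ldots,G^{(n-1)})$ is a CT-system and $\alpha>n-2$. Hence $(a)\Rightarrow(b)$ follows from Lemma~\ref{vd}, and $(b)\Rightarrow(c)$ is clear.

\smallskip
Let us prove the last assertion. Write $\nu=\alpha+1=q+\delta$ as before, so that the assumption is $q+1\leqslant n-1$. Let $E(u)=(u(1-u))^{q+1}$ on $[0,1]$ and $E(u)=0$ for $u>1$. The function $\lambda_0=J^{1-\delta}E^{(q+1)}$ is continuous and satisfies $J^\nu\lambda_0=E$. On $[0,1]$ it is $u^{1-\delta}$ times a polynomial of degree $q+1$. For $u\geqslant1$, integration by parts gives
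\[
\lambda_0(u)=\frac1{\Gamma(-\nu)}\int_0^1E(v)(u-v)^{-\nu-1}dv\neq0 .
\]
Take a smooth function $\varphi$ with support in $(2,3)$ and $M$ changes of sign, and let $\lambda=\lambda_0+\varepsilon J^{1-\delta}\varphi^{(q+1)}$. Then $\lambda=\lambda_0$ on $[0,2]$, and $\lambda$ has no zeros on $[1,3]$ if $\varepsilon>0$ is small. Hence $\lambda=Q\mu$ on $[0,3]$, where $Q$ is a polynomial of degree at most $n-1$ and $\mu\geqslant0$ is continuous. On the other hand, $J^\nu\lambda=\varepsilon\varphi$ on $(2,3)$. For $h\in(0,3)$,
\[
\lim_{\eta\to0^+}\eta^{-\nu}\int_0^{\eta h}\lambda(u/\eta)\,G(\eta h-u)\,du=\chi(0)\Gamma(\nu)(J^\nu\lambda)(h).
\]
We can thus fix $\eta<h_0/3$ so that $\lambda(\cdot/\eta)*G$ takes nonzero values of alternating sign at $M+1$ points of $(0,3\eta)$. The function $\mu(u/\eta)/\ell_*(u)$ is continuous and nonnegative on $[0,3\eta]$. We approximate it uniformly by a polynomial $\rho$ that is a square plus a positive constant. If the approximation is good enough, then $\bigl(Q(\cdot/\eta)\rho\,\ell_*\bigr)*G$ has the same signs at those points. This is the desired combination of $I_0,\ldots,I_{n-1}$.

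\smallskip
It remains to prove $(c)\Rightarrow(a)$. By what we have just shown, $\alpha>n-2$. Let $\rho$ be a positive polynomial, $I_i=(u^i\rho\,\ell_*)*G$ and $k\leqslant n$. By $(c)$ and Lemma~\ref{classic}, $W[I_0,\ldots,I_{k-1}]$ does not change sign. It is positive near $0$, where $I_i$ is a Puiseux series that starts with a positive multiple of $h^{a+\alpha+i}$. Since $I_i^{(j)}=(u^i\rho\,\ell_*)*G^{(j)}$ for $j\leqslant n-1$, the composition formula for determinants (see \cite[Proposition~3.3]{GMV}) gives
\[
\int_{0<v_0<\cdots<v_{k-1}<h}\ \prod_i\rho(v_i)\ell_*(v_i)\prod_{i<j}(v_j-v_i)\,\det\bigl(G^{(j)}(h-v_i)\bigr)\,dv=W[I_0,\ldots,I_{k-1}](h)\geqslant0 .
\]
By approximation, the integral is nonnegative for every continuous $\rho\geqslant0$. Letting $\rho$ concentrate at $k$ points, we deduce that
\begin{equation}\label{weak}
\det\bigl(G^{(j)}(t_i)\bigr)_{0\leqslant i,j\leqslant k-1}\geqslant0\quad\text{for }h_0>t_0>\cdots>t_{k-1}>0 .
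\end{equation}
We show by induction on $k$ that the inequality is strict. By the cases $k=1,2$ of \eqref{weak}, $G\geqslant0$ and $G'/G$ is nonincreasing on the set $\{G>0\}$. At a zero of $G$ this quotient would tend to $-\infty$ from the left and to $+\infty$ from the right. So $G>0$. Now let $k\geqslant2$ and suppose that the determinant vanishes at $t_0>\cdots>t_{k-1}$. By the induction hypothesis some function $Z=G^{(k-1)}-\sum_{j<k-1}c_jG^{(j)}$ vanishes at all these points, and $Z\not\equiv0$ because $\alpha\notin\Z$. If we replace $t_i$ by a variable $t$, the determinant becomes a nonzero constant times $Z(t)$. Thus \eqref{weak} implies that $Z(t)\prod_{l\neq i}(t-t_l)$ does not change sign. Taking $i=0$, the multiplicity of $Z$ at $t_0$ is even. Taking $i=1$, it is odd. This contradiction shows that $(G,\ldots,G^{(n-1)})$ is a CT-system.
\end{proof}

\begin{obs}
For $\Psi=y^2$, $g=y$ and $n=3$ we obtain functions $\ell$ with at most two zeros such that $J^{3/2}\ell$ has arbitrarily many. Hence $J^{1/2}$ can increase the number of zeros, contrary to what is stated in \cite[Theorem~2.1]{Wang}.
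\end{obs}

\section{Applications}\label{Sec4}

Suppose that $A$ and the $f_i$ are polynomials, $B$ is constant and $\kappa=0$. For any polynomial $P$ we have $J\Bal_\sigma(P/A')=\Bal_\sigma\bigl(\int_0^xP\bigr)$. Hence each $p_{i,N}$ has the form $\Bal_\sigma(P/A')$ with $P$ a polynomial, and the Wronskians in $(C_N)$ are rational functions of $x$ and $\sigma(x)$. They can be studied with resultants and Sturm's theorem, as in \cite{GMV}. In the next example the computation can be done by hand.

\begin{ex}
Consider the Li\'enard system
\[
\dot x=y,\qquad \dot y=-x-4x^7+\varepsilon f(x)y,\qquad \deg f\leqslant7 .
\]
Its first Melnikov function is a linear combination of $I_i(h)=\int_{\gamma_h}x^{2i}y\,dx$, $i=0,1,2,3$, where $A=x^2+x^8$, $B=1$ and $m=1$. We claim that these integrals form an ECT-system on $(0,\infty)$, so that three is the exact bound for the number of isolated zeros.

We apply Theorem~\ref{B} with $n=4$ and $q=1$. Since $\ell_i=2x^{2i}/A'$, hypothesis $(a)$ holds. Put $z=x^2$, $t=z^3/(1+z^3)\in(0,1)$, $\psi=A'/A^2$ and $\Theta=\frac A{A'}\frac d{dx}=\frac z{1+3t}\frac d{dz}$. Then $A\cD^j(A\ell_i)=2\Theta^j(z^i/\psi)$, and the derivative of $\Theta(z/\psi)/\Theta(1/\psi)$ with respect to $z$ is $\psi\psi_{zz}/\psi_z^2$. So $(b)$ requires that $\Theta(1/\psi)$, $\psi_{zz}$ and $\Theta^2(1/\psi)$ do not vanish. We find
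\begin{gather*}
\psi\,\Theta(1/\psi)=\frac{3(1-t+12t^2)}{2(1+3t)^2},\qquad \frac{z^2\psi_{zz}}{\psi}=\frac{3(5+7t-96t^2+216t^3)}{4(1+3t)},\\
\psi\,\Theta^2(1/\psi)=\frac{9\bigl((1-8t)^2+t^2(29-78t+144t^2)\bigr)}{4(1+3t)^4}.
\end{gather*}
The quadratics $1-t+12t^2$ and $29-78t+144t^2$ have no real roots, and $96t^2-216t^3<3$ for $t>0$. This proves the claim.

The procedure of \cite[Example~4.2]{GMV} does not give this result, however many times it is iterated. It writes $h^rI_i$ as an integral with $s=1+r$, and we need $r\geqslant2$. Since $uJ^\nu\varphi=J^{\nu+1}(\Theta+\nu+1)\varphi$, the new balances are, up to a constant, $\ell_i^{[r]}=\prod_{j=1}^r(\Theta+j+\frac32)\ell_i$. By Rolle's theorem, if they formed a T-system for some $r\geqslant2$ then they would do so for $r=2$. Put $\phi_1=A'A^{-5/2}$ and $\phi_2=A'A^{-7/2}$. Up to nonvanishing factors, the Wronskian of the four functions $\ell_i^{[2]}$ is $W[A^{-5/2},A^{-7/2},\ell_0,\ldots,\ell_3]$, and so it is $W[\partial_z^4\phi_1,\partial_z^4\phi_2]$. We have $\partial_z^4\phi_1=\frac{15}8z^{-6}(1-t)^{3/2}U(t)$ and $\partial_z^4\phi_2=\frac98z^{-7}(1-t)^{5/2}V(t)$, where
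\begin{align*}
U&=128+192t+96t^2+9576t^3-49329t^4+56133t^5,\\
V&=640+1600t+2800t^2+15120t^3-118503t^4+243243t^5 .
\end{align*}
Thus the last Wronskian has the sign of $3t(1-t)(UV'-U'V)-(1+3t)UV$. This is negative at $t=0$. It is positive at $t=1/3$, where $(U,U',V,V')=\bigl(\frac{538}3,-395,\frac{14242}9,\frac{17897}3\bigr)$. By Lemma~\ref{classic}, the $\ell_i^{[2]}$ do not form a T-system.
\end{ex}

When $h_0<\infty$ and $\kappa=1/h_0$, the primitives in \eqref{rec} are in general transcendental. One would prefer to have $(b)$ in Theorem~\ref{A} with $\kappa=0$, or with some other sequence of algebraic tests. In a family that depends polynomially on parameters, each such test is passed on a semialgebraic set, by the Tarski--Seidenberg theorem. The next result therefore rules this out, already for $n=1$.

\begin{prop}\label{noalg}
For $b>1/2$ and $\lambda>0$, let $H=y^2+b-(1-x^2)^2(x^2+b)$ and $I(h)=\int_{\gamma_h}(\lambda-x^2)y\,dx$, with $h\in(0,b)$. The set $\Omega$ of parameters $(b,\lambda)$ for which $I$ has no zeros is not a countable union of semialgebraic sets.
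\end{prop}

\begin{proof}
Here $A'=2x(1-x^2)(3x^2+2b-1)$, $(x_\ell,x_r)=(-1,1)$ and $h_0=b$. By Theorem~\ref{B} with $n=2$, the ratio $\int_{\gamma_h}x^2y\,dx\big/\int_{\gamma_h}y\,dx$ is strictly monotone. It increases from $0$ to $\lambda^*(b)=M_1(b)/M_0(b)$, where
\[
M_j(b)=\int_0^1x^{2j}(1-x^2)\sqrt{x^2+b}\,dx .
\]
Hence $\Omega=\{\lambda\geqslant\lambda^*(b)\}$. The function $\lambda^*$ is analytic for all $b>0$. As $b\to0$ we have $M_0\to\frac14$, $M_1\to\frac1{12}$, $M_0'\sim-\frac14\log b$ and $M_1'=O(1)$. So $d\lambda^*/db\sim\frac13\log b$, and $\lambda^*$ is not algebraic.

If $\Omega$ were a countable union of semialgebraic sets, one of them would contain uncountably many points of the graph of $\lambda^*$. These are boundary points of that set, so they lie on an algebraic curve. By analyticity the whole graph would lie on this curve, a contradiction.
\end{proof}

We leave two questions open. Theorem~\ref{A} gives no estimate of the first $N$ for which $(C_N)$ holds. And for arbitrary $\Psi$ and $g$, Theorem~\ref{C} determines when the Chebyshev property is always inherited, but we have no analogue of Theorem~\ref{A} for an individual family.

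\section{Appendix}\label{Sec5}

\subsection{Wronskians of exponential polynomials}

\begin{lem}\label{degree}
Let $a_0,\ldots,a_{k-1}\in\R$, and let $r$ be the number of pairs $i<j$ with $a_i=a_j$. Given polynomials $P_i$ with $\deg P_i\leqslant d_i$, write $W[P_0e^{a_0\tau},\ldots,P_{k-1}e^{a_{k-1}\tau}]=Q(\tau)e^{\tau\sum a_i}$. Then $\deg Q\leqslant\sum d_i-r$. If $\deg P_i=d_i$ and the pairs $(a_i,d_i)$ are distinct, then $Q\neq0$ and equality holds.
\end{lem}

\begin{proof}
The Wronskian is the value at $z_i=a_i$ of $\prod_iP_i(\partial_{z_i})\bigl(e^{\tau\sum z_i}\prod_{i<j}(z_j-z_i)\bigr)$. Substituting $z_i=a_i+\zeta_i/\tau$, we get
\[
Q(\tau)=\tau^{-r}\prod_iP_i(\tau\partial_{\zeta_i})\biggl(e^{\sum\zeta_i}\prod_{i<j,\ a_i=a_j}(\zeta_j-\zeta_i)\prod_{i<j,\ a_i\neq a_j}\Bigl(a_j-a_i+\frac{\zeta_j-\zeta_i}\tau\Bigr)\biggr)\bigg|_{\zeta=0}.
\]
This proves the bound. The $d$-th derivative of $\zeta^le^\zeta$ at $0$ is $d(d-1)\cdots(d-l+1)$, a monic polynomial of degree $l$ in $d$. Applying Vandermonde's formula to each group of equal $a_i$, we see that the coefficient of $\tau^{\sum d_i-r}$ is the product of the coefficients of $\tau^{d_i}$ in $P_i$ times
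\[
\prod_{i<j,\ a_i=a_j}(d_j-d_i)\prod_{i<j,\ a_i\neq a_j}(a_j-a_i).\qedhere
\]
\end{proof}

\subsection{Regularity at the outer boundary}

\begin{lem}\label{regular}
Suppose that $A$, $B$ and the $f_i$ are algebraic functions, or that $x_\ell$ and $x_r$ are finite and these functions are meromorphic at both points. Then the integrals \eqref{quad} are regular at $h_0$.
\end{lem}

\begin{proof}
Take $\kappa=1/h_0$, so that $1/u=1/h-1/h_0$. By the proof of Lemma~\ref{red}, a linear combination $I$ of the integrals is
\[
I=2\Bigl(\frac u{1+\kappa u}\Bigr)^{\alpha}\int_0^u\lambda(v)(1-v/u)^\alpha dv,
\]
where $\lambda$ is the corresponding combination of the functions $(1-\kappa A)^{\alpha+2}\ell_i$. Under either assumption, $x$ and $\sigma(x)$ are convergent Puiseux series in $1/w$ as $w\to\infty$. Since $\alpha$ is rational, so is $\lambda$. Thus $\lambda(v)=\sum_jc_jv^{b_j}$, with exponents in $\frac1d\Z$ that are bounded above, and the series converges absolutely for $v\geqslant v_0$.

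For $u>2v_0$ we split the integral at $v_0$ and $u/2$. The first part is analytic in $1/u$. The third one equals $u\int_{1/2}^1\lambda(ut)(1-t)^\alpha dt$, which is a convergent Puiseux series in $1/u$. The second one is
\[
\sum_{j}\sum_{l\geqslant0}c_j\binom\alpha l(-u)^{-l}\int_{v_0}^{u/2}v^{b_j+l}\,dv .
\]
Put $\theta=b_j+l+1$. The last integral is $\log\bigl(u/(2v_0)\bigr)$ if $\theta=0$. Otherwise it is $\bigl((u/2)^\theta-v_0^\theta\bigr)/\theta$, with $|\theta|\geqslant1/d$. The three resulting series converge absolutely. Hence $I=U+V\log u$ for large $u$, where $U$ and $V$ are convergent Puiseux series in $1/u$. If $I\not\equiv0$ then, by analyticity, they are not both zero, and the highest power of $u$ that occurs gives the principal term.
\end{proof}

\end{document}
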